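# A short proof of the genus bounds for eigenvalues of metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plümer bounded the eigenvalues of the Kirchhoff Laplacian on a metric graph in terms of its genus. He used circle packings in the planar case and Hassannezhad's eigenvalue theorem for surfaces in general. We derive all of these bounds, with explicit constants, from one inequality for weighted graphs. Its proof glues one disc per vertex and evaluates meromorphic functions near the centres of the discs. It uses no circle packing, uniformization, fixed point theorem or spectral theory of surfaces.

## 1. Results

Graphs $G=(V,E)$ are finite and connected and have at least one edge. Loops and parallel edges are allowed. The genus $g$ of $G$ is the least genus of a closed orientable surface in which $G$ embeds. For an edge weight $c:E\to(0,\infty)$ put
$$d^c_v=\sum_{e\ni v}c_e,\qquad d^c_{\max}=\max_v d^c_v,$$
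where loops count twice. The ordinary maximum degree is $d_{\max}$, and $\beta=|E|-|V|+1$.

A metric graph $\mathcal G=(G,\ell)$ has edge lengths $\ell_e>0$, total length $L$ and least edge length $\ell_{\min}$. The eigenvalues $0=\lambda_1(\mathcal G)<\lambda_2(\mathcal G)\le\cdots$ of its Kirchhoff Laplacian are the min–max values of $\int|F'|^2/\int|F|^2$ over continuous, edgewise $H^1$ functions $F$.

**Theorem A.** *Let $\mathcal G$ be a metric graph of genus $g$.*

*(a) For $2\le k\le|V|$,*
$$\lambda_k(\mathcal G)\le 2\pi^2(2k+g-3)\,\frac{d^\ell_{\max}}{\ell_{\min}^2\,L}.$$

*(b) If $G$ has no loops, then*
$$\lambda_2(\mathcal G)\le 2\pi^2(g+1)\,\frac{d^{1/\ell}_{\max}}{L}.$$
*If $G$ has loops, the same holds with $4\pi^2$ in place of $2\pi^2$.*

*(c) For $k\ge L/\ell_{\min}-\beta+1$,*
$$\lambda_k(\mathcal G)\le 3\pi^2\,\frac{d_{\max}(\beta+k-1)\,k}{L^2}.$$

This contains the three main results of Plümer [P], which are Theorems 4.8, 3.11 and 4.9 in the arXiv numbering.

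- He proves (a) with $C(g+k)$ in place of $2\pi^2(2k+g-3)$, where $C$ is an unspecified constant.
- He proves (b) for $g=0$ with constant $16\pi^2$. He obtains $2\pi^2$ when $G$ is simple and $d^\ell_u+d^\ell_v<L$ for all adjacent $u,v$.
- He proves (c) with $C(g+k)$ in place of $3\pi^2k$.

Part (c) turns out to need no topology. Parts (a) and (b) follow from a discrete inequality. Given an edge weight $c$ and masses $m:V\to(0,\infty)$, let $\lambda_1(c,m)\le\dots\le\lambda_{|V|}(c,m)$ be the eigenvalues of the form $\sum_{e=uv}c_e(f(u)-f(v))^2$ with respect to $\sum_v m_vf(v)^2$.

**Theorem B.** *Let $G$ have genus $g$, and put $D=d^c_{\max}$ and $M=\sum_v m_v$. If $N\ge2$ is an integer and $m_v\le M/N$ for all $v$, then*
$$\lambda_1(c,m)+\dots+\lambda_N(c,m)\le 4N(N+g-1)\,\frac DM .$$

The hypothesis forces $N\le|V|$. For $N=2k-2$ the left side is at least $(k-1)\lambda_k(c,m)$. Hence
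$$\lambda_k(c,m)\le 8(2k+g-3)\,\frac DM\qquad\text{if } k\ge2\text{ and }\max_v m_v\le\frac{M}{2k-2}.\tag{1}$$

### Previous proofs

Spielman and Teng [ST] proved $\lambda_2\le 8d_{\max}/|V|$ for unweighted planar graphs, using the Koebe–Andreev–Thurston circle packing theorem and Brouwer's fixed point theorem. Plümer's planar bound extends their argument to weights.

Amini and Cohen-Steiner [AC] obtained the order $g+k$ for the normalized Laplacian. They transferred to graphs the bound $\lambda_k\cdot\mathrm{Area}\le C(g+k)$ of Hassannezhad [Ha], which rests on uniformization and on decomposition theorems for metric measure spaces. Plümer's genus bound combines their transfer principle with a version of Hassannezhad's theorem for measures, a specially chosen cone metric and the Payne–Weinberger inequality.

Recently Zhan and Zhou [ZZ] proved bounds of order $g+k$ for Laplacian and Steklov eigenvalues of graphs. Kolbe and Spalding-Jamieson [KS] proved such bounds also for reweighted eigenvalues. Both proofs again rest on [Ha], directly or through [AC]. The flow method of [KLPT] avoids [Ha], but gives the order $gk\log^2g$ for large $g$.

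### What is new and what is borrowed

The new contributions are Theorem B and its direct proof, which treats the planar and the general case at once. The key step is a short inequality on the disc (Lemma 3), which replaces both the circle packing and the transfer principle. The case $k=2$, $g=0$ of (1) has exactly the Spielman–Teng constant $8$.

Balanced holomorphic maps as test functions go back to Hersch [He], Yang and Yau [YY], and Bourguignon, Li and Yau [BLY]. Caniato [C, §2] recently used such maps into $\mathbb{CP}^{N-1}$, with $N$ arbitrary and degree controlled by $N+g-1$, for a spectral estimate on smooth surfaces. I claim no novelty for that mechanism, whose discrete form is Lemma 1.

Lemma 2 is the radial isotropic position of Barthe [B] and J. Forster [F1]. Gluing discs along a ribbon graph is standard [S], and the final summation is modelled on [ST]. The cosine interpolation in §4 is from [P]. All of these steps are proved below.

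Two textbook facts about surfaces are quoted.

- **Faces are discs.** In an embedding of a connected graph in an orientable surface of least genus, every face is an open disc [MT, Prop. 3.4.1].
- **Riemann's inequality.** Let $p$ be a point of a compact Riemann surface of genus $g$. The meromorphic functions with no pole except one of order at most $d$ at $p$ form a vector space of dimension at least $d-g+1$ [F2, §16].

## 2. Three lemmas

For $x\in\mathbb C^N\setminus\{0\}$, let $P(x)=xx^*/|x|^2$ be the orthogonal projection onto $\mathbb Cx$. Matrices carry the norm $\|A\|^2=\operatorname{tr}(A^*A)$. Thus
$$\|P(x)\|=1,\qquad \|P(x)-P(y)\|^2=2\Big(1-\frac{|x^*y|^2}{|x|^2|y|^2}\Big).\tag{2}$$

**Lemma 1.** *Let $P_v$, $v\in V$, be rank-one orthogonal projections on $\mathbb C^N$ with $\sum_v m_vP_v=I$. Then*
$$\sum_{j=1}^N\lambda_j(c,m)\le\sum_{e=uv}c_e\|P_u-P_v\|^2 .$$

*Proof.* Let $(\phi_j)$ be a real eigenbasis, orthonormal with respect to $m$. Put $A_j=\sum_v m_v\phi_j(v)P_v$ and $\alpha_j=\|A_j\|^2$. Expanding each matrix entry of $v\mapsto P_v$ in this basis gives
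$$\sum_j\alpha_j=\sum_v m_v=\operatorname{tr}I=N,\qquad \sum_j\lambda_j\alpha_j=\sum_{e=uv}c_e\|P_u-P_v\|^2 .$$
For Hermitian $A$ and a unit vector $x$ we have $(x^*Ax)^2\le x^*A^2x$. Together with Cauchy–Schwarz this gives
$$\alpha_j^2=\Big(\sum_v m_v\phi_j(v)\operatorname{tr}(A_jP_v)\Big)^2\le\sum_v m_v\big(\operatorname{tr}(A_jP_v)\big)^2\le\sum_v m_v\operatorname{tr}(A_j^2P_v)=\alpha_j .$$
So the $\alpha_j$ lie in $[0,1]$ and sum to $N$. Hence $\sum_j\lambda_j\alpha_j\ge\lambda_1+\dots+\lambda_N$. ∎

**Lemma 2.** *Suppose that $0<m_v<1$ and $\sum_v m_v=N$. Let $x_v\in\mathbb C^N$, $v\in V$, be vectors any $N$ of which are linearly independent. Then $\sum_v m_vP(Tx_v)=I$ for some $T\in SL_N(\mathbb C)$.*

*Proof.* We minimize $\Phi(T)=\sum_v m_v\log|Tx_v|$ over $SL_N(\mathbb C)$.

Given $T$, number the vertices so that $t_i=\log|Tx_i|$ is nondecreasing. The matrix $X$ with columns $x_1,\dots,x_N$ is one of finitely many invertible matrices. Hadamard's inequality for $TX$ and the bound $\|T\|\le\|TX\|\,\|X^{-1}\|$ therefore give
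$$t_1+\dots+t_N\ge-K,\qquad t_N\ge\log\|T\|-K,$$
with $K$ independent of $T$. Put $\mu=\max_v m_v<1$. Then
$$\Phi(T)=Nt_N+\sum_i m_i(t_i-t_N)\ge Nt_N+\mu\sum_{i\le N}(t_i-t_N)\ge(1-\mu)Nt_N-\mu K .$$
So $\Phi(T)\to\infty$ as $\|T\|\to\infty$, and $\Phi$ has a minimizer $T$.

For Hermitian $A$ of trace zero, differentiating $\Phi(e^{\tau A}T)$ at $\tau=0$ gives $\operatorname{tr}\big(A\sum_v m_vP(Tx_v)\big)=0$. Thus $\sum_v m_vP(Tx_v)$ is a scalar matrix. Its trace is $N$, so it equals $I$. ∎

Write $\Delta=\partial_x^2+\partial_y^2$. A holomorphic map $s$ into $\mathbb C^N\setminus\{0\}$ satisfies
$$\Delta\log|s|^2=4\,\frac{|s|^2|s'|^2-|s^*s'|^2}{|s|^4}\ge0.\tag{3}$$

**Lemma 3.** *Let $U$ be the open unit disc and let $s:U\to\mathbb C^N\setminus\{0\}$ be holomorphic. Suppose that $\Pi=P(s)$ extends continuously to $\overline U$. Then for every $a\in U$,*
$$\int_0^{2\pi}\|\Pi(e^{i\theta})-\Pi(a)\|^2\,d\theta\le\frac{1+|a|}{1-|a|}\int_U\Delta\log|s|^2\,dx\,dy .$$

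*Proof.* By passing to $s(\rho z)$ and letting $\rho\uparrow1$, we may assume that $s$ is holomorphic and nowhere zero near $\overline U$. After a unitary change of coordinates, only the first coordinate of $s(a)$ is nonzero.

As in the proof of the Schwarz lemma, write
$$s=(f,\,bh),\qquad b(z)=\frac{z-a}{1-\bar az},$$
where $f$ is scalar and $h$ is holomorphic with values in $\mathbb C^{N-1}$. The map $\tilde s=(f,h)$ is also nowhere zero.

On the unit circle $|b|=1$, so $|\tilde s|=|s|$, and (2) gives $\|\Pi-\Pi(a)\|^2=2|h|^2/|s|^2$. Also $\partial_r|b|^2=2(1-|a|^2)/|1-\bar az|^2$ there. Hence, on the circle,
$$\partial_r\log|s|^2-\partial_r\log|\tilde s|^2=\frac{|h|^2}{|s|^2}\,\partial_r|b|^2\ge\frac{1-|a|}{1+|a|}\,\|\Pi-\Pi(a)\|^2 .$$
Integrate over the circle. By Green's formula the left side becomes $\int_U\Delta\log|s|^2-\int_U\Delta\log|\tilde s|^2$. The second integral is nonnegative by (3). ∎

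## 3. Proof of Theorem B

Scale the masses so that $M=N$. Then $m_v\le1$, and we must prove
$$\lambda_1+\dots+\lambda_N\le4dD,\qquad d:=N+g-1 .$$
If $|V|=N$, then $m\equiv1$, and the left side is the trace of the Laplacian, which is at most $ND\le4dD$. If $|V|>N$, we may assume that all $m_v<1$: replace $m_v$ by $(1-\delta)m_v+\delta N/|V|$ and let $\delta\downarrow0$.

**Step 1: one disc per vertex.** Embed $G$ in a closed oriented surface of genus $g$. At each vertex with $d^c_v<D$, draw a small loop bounding a new face and give it weight $(D-d^c_v)/2$. The eigenvalues do not change, all faces are discs, and now $d^c_v=D$ for every $v$.

Cut the surface along the dual graph. It falls into polygons, one for each vertex $v$, with one side for each end of an edge at $v$. Realize the oriented polygon of $v$ as a copy $\overline U_v$ of the closed unit disc, in which a side belonging to $e$ is an arc of length $2\pi c_e/D$. Glue the two arcs of each edge back together by arclength, reversing the boundary orientation. The resulting surface $\Sigma$ again has genus $g$.

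The complex structures of the discs extend to $\Sigma$. They extend across the arcs because the gluing maps have the form $z\mapsto\zeta/z$ with $|\zeta|=1$. At a point where $j$ corners meet, each corner $z_0$ has a neighbourhood that is an upper half-disc in the coordinate $w=-i\log(z/z_0)$. These half-discs are glued cyclically along their radii, and $e^{2\pi il/j}w^{2/j}$ on the $l$-th half-disc defines a chart. So $\Sigma$ is a compact Riemann surface.

**Step 2: meromorphic functions.** Fix a point $p\in\Sigma$ outside the open discs $U_v$. By Riemann's inequality there are linearly independent meromorphic functions $s_1=1,s_2,\dots,s_N$ with no pole except one of order at most $d$ at $p$. They form a holomorphic map $s:\Sigma\setminus\{p\}\to\mathbb C^N\setminus\{0\}$.

Fix $\varepsilon\in(0,1)$. Choose points $a_v\in U_v$ with $|a_v|<\varepsilon$ such that any $N$ of the vectors $s(a_v)$ are linearly independent. This can be done one point at a time. Each new vector must avoid finitely many proper subspaces, and a nontrivial linear combination of the $s_i$ has only finitely many zeros.

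By Lemma 2, after replacing $s$ by $Ts$, the projections $P_v=P(s(a_v))$ satisfy
$$\sum_v m_vP_v=I .$$

In a coordinate $w$ centred at $p$ we have $s=w^{-n}\sigma(w)$, where $n\le d$ and $\sigma$ is holomorphic with $\sigma(0)\ne0$. So $\Pi=P(s)$ extends continuously to $\Sigma$. Moreover, $\log|s|^2+2n\log|w|$ is smooth near $p$. The form $\Delta\log|s|^2\,dx\,dy$ does not depend on the holomorphic coordinate. Green's formula on the complement of a shrinking disc about $p$ therefore gives
$$\int_{\Sigma\setminus\{p\}}\Delta\log|s|^2\,dx\,dy=4\pi n\le4\pi d.\tag{4}$$

**Step 3: summing over edges.** For every point $y$ on the arc of an edge $e=uv$,
$$\|P_u-P_v\|^2\le2\|\Pi(y)-P_u\|^2+2\|\Pi(y)-P_v\|^2 .$$
Integrate over this arc, which has length $2\pi c_e/D$, and sum over all edges. Lemma 3, (3) and (4) give
$$\frac{2\pi}{D}\sum_{e=uv}c_e\|P_u-P_v\|^2\le2\sum_v\int_{\partial U_v}\|\Pi-P_v\|^2\,d\theta\le\frac{1+\varepsilon}{1-\varepsilon}\,8\pi d .$$
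By Lemma 1, $\lambda_1+\dots+\lambda_N\le4dD\,\frac{1+\varepsilon}{1-\varepsilon}$. Let $\varepsilon\downarrow0$. ∎

## 4. Proof of Theorem A

Extend $f:V\to\mathbb R$ to each edge $e=uv$ by
$$F(x)=\frac{f(u)+f(v)}2+\frac{f(u)-f(v)}2\cos\frac{\pi x}{\ell_e},\qquad 0\le x\le\ell_e .$$
Then
$$\int_e|F'|^2=\frac{\pi^2}{8\ell_e}\big(f(u)-f(v)\big)^2$$
and
$$\int_e|F|^2=\frac{\ell_e}4\big(f(u)+f(v)\big)^2+\frac{\ell_e}8\big(f(u)-f(v)\big)^2\ge\frac{\ell_e}4\big(f(u)^2+f(v)^2\big).$$
The map $f\mapsto F$ is linear and injective. Summing over edges and applying the min–max principle gives
$$\lambda_k(\mathcal G)\le\frac{\pi^2}2\,\lambda_k(1/\ell,\,d^\ell)\qquad(k\le|V|).\tag{5}$$
The masses $d^\ell_v$ have total $M=2L$.

**Part (a).** We claim that for $2\le k\le|V|$,
$$\lambda_k(\ell,\,d^\ell)\le4(2k+g-3)\,\frac{d^\ell_{\max}}L.\tag{6}$$
If $d^\ell_{\max}\le L/(k-1)$, this is (1). Otherwise the right side exceeds $4$, while the left side is at most $2$ because $(f(u)-f(v))^2\le2f(u)^2+2f(v)^2$.

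Since $1/\ell_e\le\ell_e/\ell_{\min}^2$, we have $\lambda_k(1/\ell,d^\ell)\le\ell_{\min}^{-2}\lambda_k(\ell,d^\ell)$. Now (5) and (6) give (a).

**Part (b).** Without loops, $d^\ell_v\le L=M/2$ for every $v$. So (5) and (1) with $k=2$ give
$$\lambda_2(\mathcal G)\le\frac{\pi^2}2\cdot8(g+1)\,\frac{d^{1/\ell}_{\max}}{2L}=2\pi^2(g+1)\,\frac{d^{1/\ell}_{\max}}L .$$
If there are loops, insert a vertex at the midpoint of each. This preserves $g$, $L$ and the spectrum, and it at most doubles $d^{1/\ell}_{\max}$.

**Part (c).** Put $h=L/(k-1+|E|)$. The edges contain $\sum_e\lfloor\ell_e/h\rfloor>L/h-|E|=k-1$ disjoint open intervals of length $h$. Using one sine arch on each interval as a test function, we get
$$\lambda_k(\mathcal G)\le\frac{\pi^2}{h^2}=\frac{\pi^2(k-1+|E|)^2}{L^2}.$$
The hypothesis gives $\beta+k-1\ge L/\ell_{\min}\ge|E|$. This implies $k\ge|V|$, and hence $|E|\le d_{\max}k/2$. Therefore
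$$k-1+|E|\le2(\beta+k-1)\qquad\text{and}\qquad k-1+|E|\le\tfrac32\,d_{\max}k .$$
Multiplying these two inequalities proves (c). ∎

**Remark.** The discrete theorems of [P] have been proved along the way.

- Since $\ell$ is an arbitrary edge weight, (6) is the bound for weighted normalized Laplacians [P, Theorem 4.5], with an explicit constant.
- For $k=2$ and $g=0$, (1) gives the planar bound $\lambda_2\le8D/M$ of [P, Theorem 3.9]. Its hypothesis that $2(m_u+m_v)<M$ for adjacent $u,v$ is weakened to $2m_v\le M$ for all $v$.

For $c\equiv1$ and $m\equiv1$ we also obtain $\lambda_k\le8(2k+g-3)\,d_{\max}/|V|$ for $2\le k\le|V|$. This is (1) when $2k-2\le|V|$, and it follows from $\lambda_k\le2d_{\max}$ otherwise. It is the Laplacian bound of [ZZ] and [KS] with an explicit constant.

## References

[AC] O. Amini and D. Cohen-Steiner, *A transfer principle and applications to eigenvalue estimates for graphs*, Comment. Math. Helv. 93 (2018), 203–223.

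[B] F. Barthe, *On a reverse form of the Brascamp–Lieb inequality*, Invent. Math. 134 (1998), 335–361.

[BLY] J.-P. Bourguignon, P. Li and S.-T. Yau, *Upper bound for the first eigenvalue of algebraic submanifolds*, Comment. Math. Helv. 69 (1994), 199–207.

[C] R. Caniato, *Topology, Morse index, and area of minimal surfaces in three-manifolds*, arXiv:2609.32001 (2026).

[F1] J. Forster, *A linear lower bound on the unbounded error probabilistic communication complexity*, J. Comput. System Sci. 65 (2002), 612–625.

[F2] O. Forster, *Lectures on Riemann Surfaces*, Graduate Texts in Mathematics 81, Springer, 1981.

[Ha] A. Hassannezhad, *Conformal upper bounds for the eigenvalues of the Laplacian and Steklov problem*, J. Funct. Anal. 261 (2011), 3419–3436.

[He] J. Hersch, *Quatre propriétés isopérimétriques de membranes sphériques homogènes*, C. R. Acad. Sci. Paris Sér. A 270 (1970), 1645–1648.

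[KLPT] J. Kelner, J. Lee, G. Price and S.-H. Teng, *Metric uniformization and spectral bounds for graphs*, Geom. Funct. Anal. 21 (2011), 1117–1143.

[KS] B. Kolbe and J. Spalding-Jamieson, *On eigenvalue bounds for bounded genus graphs and minor-free graphs*, arXiv:2608.27179 (2026).

[MT] B. Mohar and C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press, 2001.

[P] M. Plümer, *Upper eigenvalue bounds for the Kirchhoff Laplacian on embedded metric graphs*, J. Spectr. Theory 11 (2021), 1857–1894; arXiv:2004.03230.

[S] K. Strebel, *Quadratic Differentials*, Springer, 1984.

[ST] D. Spielman and S.-H. Teng, *Spectral partitioning works: planar graphs and finite element meshes*, Linear Algebra Appl. 421 (2007), 284–305.

[YY] P. Yang and S.-T. Yau, *Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 7 (1980), 55–63.

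[ZZ] X. Zhan and J.-X. Zhou, *A transfer principle for Steklov eigenvalue estimates of graphs*, arXiv:2608.17264 (2026).
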